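\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{con}[tm]{Condition}

\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\om}{\omega}
\newcommand*{\ze}{\zeta}
\newcommand*{\si}{\sigma}
\newcommand*{\te}{\theta}
\newcommand*{\de}{\delta}
\newcommand*{\wt}{\widetilde}
\newcommand*{\un}[1]{\underline{#1}}
\newcommand*{\di}{\,\mathrm d}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Eh}{\widehat{\mathbf E}}
\newcommand*{\Ph}{\widehat{\mathbf P}}
\newcommand*{\Vv}{\mathbf{Var}}
\newcommand*{\Cov}{\mathbf{Cov}}
\newcommand*{\omin}{\om^{\mathrm{min}}}
\newcommand*{\omax}{\om^{\mathrm{max}}}

\begin{document}
\title{Growth fluctuations in deposition models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
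\maketitle

\begin{abstract}
Bal\'azs showed for a class of attractive deposition models in equilibrium that the variance of the growth seen by an observer of speed $V$, divided by time, tends to $|V-C|\cdot\si^2$. Here $C$ is the speed of the second class particle and $\si^2$ is the one-site variance. We derive this theorem for the whole class from two variance computations on a finite block of sites and the triangle inequality. The proof needs no reversed process, no approximation by finite systems and no infinite sums of correlations. Of the two original hypotheses on the second class particle, it uses only the weak law of large numbers. The central limit theorem and the exact variance formula of Bal\'azs and Sepp\"al\"ainen follow in a few more lines.
\end{abstract}

\section{Introduction}

A deposition model describes a wall of bricks whose columns grow at rates set by the local shape of the wall. If height differences are read as particle numbers, the growth of the wall becomes the particle current. Ferrari and Fontes \cite{FF} found the limiting variance of this current for the asymmetric simple exclusion process. Bal\'azs \cite[Theorem 1.3]{B} extended their formula to a large class of attractive models, assuming a law of large numbers and a second moment bound for the second class particle. His proof passes through the reversed process and an approximate inversion of the generator to reach infinite sums of space-time correlations, and then evaluates these asymptotically.

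Bal\'azs and Sepp\"al\"ainen \cite{BS1} refined this method to an exact formula, \eqref{eq:exact} below. They later gave a counting proof of it for exclusion processes with bounded rates \cite[Section 2]{BS2}, which is the most elementary earlier route known to us. The counting is done with finitely many particles, and the passage to the infinite system relies on exponential decay estimates from the graphical construction. It is suggested in \cite[Section 2.1]{BKS} that this should extend to the other models, given a reasonable construction of their dynamics. For simple exclusion, Gon\c calves \cite{G} obtained the current fluctuations in another way, from the Boltzmann--Gibbs principle.

This note proves the theorem of \cite{B} for the whole class, directly in the stationary process. We compare the growth with its spatial translates up to a distance of order $t$. Each difference is a difference of two block sums, and its variance is a \emph{truncated} first moment of the second class particle, to which bounded convergence applies. The average of the translates is small by a crude estimate. Hence no exact formula for the variance of the growth is needed, and neither is any decay of correlations or uniform integrability.

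The separate ingredients have precedents. Lemma \ref{lm:two} is \cite[Corollary 3.2]{B}, in the notation of \cite{BS1}; we reprove it by Hoeffding's covariance identity. Two translates of the growth are compared, for the KPZ equation, by Gu and Komorowski \cite[Section 2]{GK}. They let the distance tend to infinity and use a decorrelation estimate going back to \cite{BQS}. Averaging the current over many bonds is a device of Rost and Vares \cite{RV}, see also \cite{JL}, and Lemma \ref{lm:av} is our version of \cite[Proposition 4.1]{G}. The final step, from speed $C$ to other speeds, is the one used for the central limit theorem in \cite{FF} and \cite{B}. Our contribution is the observation that the finite block identity of Lemma \ref{lm:diff}, combined with this averaging, is already a complete proof.

\subsection{The model}

We work in the setting of \cite{B}. Let $-\infty\le\omin\le0$ and $1\le\omax\le\infty$ be integers or infinite, and let $I=\{z\in\Zb:\omin\le z\le\omax\}$. A column of height $h_i$ stands between the sites $i$ and $i+1$. The configuration $\un\om=(\om_i)_{i\in\Zb}$ records the differences
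\begin{equation}
\om_i=h_{i-1}-h_i\in I,\label{eq:grad}
\end{equation}
and we normalize by $h_0(0)=0$. Bricks arrive one at a time, and $h_i$ increases by one at rate $r(\om_i,\om_{i+1})$.

The rate $r(y,z)$ is nondecreasing in $y$ and nonincreasing in $z$. It vanishes exactly when $y=\omin$ or $z=\omax$. Whenever all the arguments are in $I$, it satisfies
\begin{align*}
r(x,y)+r(y,z)+r(z,x)&=r(x,z)+r(z,y)+r(y,x),\\
r(x,y-1)\,r(y,z-1)\,r(z,x-1)&=r(x,z-1)\,r(z,y-1)\,r(y,x-1).
\end{align*}
These two identities serve only to provide stationary product measures. As in \cite{B}, the existence of the translation invariant dynamics, and of the basic coupling recalled in Subsection \ref{sc:bas}, is part of the setting.

\subsection{Examples}

Totally asymmetric simple exclusion has $I=\{0,1\}$ and $r(y,z)=y(1-z)$. The zero range process has $I=\{0,1,\dots\}$ and $r(y,z)=f(y)$, with $f$ nondecreasing and $f(0)=0$. The bricklayers' model has $I=\Zb$ and $r(y,z)=f(y)+f(-z)$, with $f$ nondecreasing and $f(z)f(1-z)=1$.

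\subsection{The stationary product measures}\label{sc:mu}

For a general model, fix $f(1)>0$ and put $f(z)=f(1)\,r(z,0)/r(1,z-1)$ for $z\in I$, $z>\omin$. This function is nondecreasing. Choose $\te\in\Rb$ such that $e^\te<\lim_{z\to\infty}f(z)$ if $\omax=\infty$, and $e^\te>\lim_{z\to-\infty}f(z)$ if $\omin=-\infty$. Then
\begin{equation}
\frac{\mu(z+1)}{\mu(z)}=\frac{e^\te}{f(z+1)}\label{eq:mu}
\end{equation}
defines a probability measure $\mu=\mu_\te$ which charges every point of $I$ and has exponential tails. Its variance $\si^2=\Vv(\om_0)$ is therefore positive and finite. The product measure with marginals $\mu$ is stationary \cite{C,B}, and we start the process from it. Thus \emph{at each fixed time $t$ the variables $\om_i(t)$, $i\in\Zb$, are i.i.d.\ with law $\mu$.}

We write $\wt A=A-\Ev A$ and $\|A\|=(\Ev A^2)^{1/2}$, and abbreviate $r(\om_0,\om_1)$ to $r$. We assume
\begin{equation}
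\Ev(r^2)<\infty.\label{eq:r2}
\end{equation}
This is also used in \cite[Lemma 2.3]{B}, where the growth conditions on the rates are left implicit. Proposition \ref{pr:l1} shows that under the hypotheses stated in \cite{B} one can even do without it.

\subsection{Results}

Let $[u]$ denote $u$ rounded to an integer towards zero. The growth seen by an observer of speed $V\in\Rb$ is
\[
J^{(V)}(t):=h_{[Vt]}(t)-h_0(0).
\]
Let $Q(t)$ be the position of a second class particle, or \emph{defect tracer}, added at the origin at time zero (see Subsection \ref{sc:bas}). It is defined on the event $\{\om_0(0)<\omax\}$ that there is room for it.

\begin{con}\label{con:lln}
There is a $C=C(\te)\in\Rb$ such that for every $\de>0$
\[
\lim_{t\to\infty}\Pv\Bigl(\om_0(0)<\omax,\ \Bigl|\frac{Q(t)}t-C\Bigr|>\de\Bigr)=0.
\]
\end{con}

\begin{tm}[Main]\label{tm:main}
Under Condition \ref{con:lln}, for every $V\in\Rb$,
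\begin{equation}
\lim_{t\to\infty}\frac{\Vv(J^{(V)}(t))}t=|V-C|\cdot\si^2.\label{eq:main}
\end{equation}
\end{tm}

\begin{tm}[Central limit theorem]\label{tm:clt}
Under Condition \ref{con:lln}, $\wt J^{(V)}(t)/\sqrt t$ converges in distribution to the centered normal law of variance $|V-C|\cdot\si^2$.
\end{tm}

These are Theorems 1.3 and 1.4 of \cite{B}, except that there one also assumes
\begin{equation}
\limsup_{t\to\infty}\Ev\Bigl(\frac{Q(t)^2}{t^2}\,;\ \om_0(0)<\omax\Bigr)<\infty.\label{eq:q2}
\end{equation}
Verifying Condition \ref{con:lln} in a given model is a separate problem, which we do not address. For zero range and bricklayers' models with convex $f$ it is solved in \cite[Section 5]{B}.

Sections \ref{sc:coup} and \ref{sc:av} contain the two variance computations, and Section \ref{sc:proof} deduces both theorems. Section \ref{sc:more} gives two complements which the proof does not use.

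\section{Coupling and differences of the growth}\label{sc:coup}

In this section we express the variance of the difference between two translates of the growth in terms of the defect tracer.

\subsection{The basic coupling}\label{sc:bas}

Two copies $\un\om\le\un\ze$ of the model are run together as follows. Column $i$ grows
\[
\begin{array}{ll}
\text{in both copies}&\text{at rate }r(\om_i,\ze_{i+1}),\\
\text{in $\un\ze$ only}&\text{at rate }r(\ze_i,\ze_{i+1})-r(\om_i,\ze_{i+1}),\\
\text{in $\un\om$ only}&\text{at rate }r(\om_i,\om_{i+1})-r(\om_i,\ze_{i+1}).
\end{array}
\]
These rates are nonnegative and give each copy the correct dynamics. The last two moves carry one unit of the excess $\un\ze-\un\om$ to a neighboring site. If $\un\ze(0)$ is obtained from $\un\om(0)$ by adding one at the origin, the excess therefore remains a single unit. Its position is $Q(t)$:
\begin{equation}
\ze_n(t)=\om_n(t)+\mathbf 1\{Q(t)=n\}.\label{eq:Q}
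\end{equation}

\subsection{Block sums and the defect tracer}

For $z\in I$ define
\begin{equation}
\widehat\mu(z):=\frac1{\si^2}\sum_{\substack{a,b\in I\\a\le z<b}}(b-a)\,\mu(a)\,\mu(b).\label{eq:muhat}
\end{equation}
This is positive for $z<\omax$ and zero for $z=\omax$. Let $g\in L^2(\mu)$ be nondecreasing. Expressing the covariance by two independent samples, and then telescoping $g(b)-g(a)$, we get
\begin{equation}
\begin{split}
\Cov(g(\om_0),\om_0)&=\sum_{a<b}\bigl(g(b)-g(a)\bigr)(b-a)\,\mu(a)\,\mu(b)\\
&=\si^2\sum_{z<\omax}\bigl(g(z+1)-g(z)\bigr)\,\widehat\mu(z).
\end{split}\label{eq:hoef}
\end{equation}
All terms are nonnegative, so the rearrangement is allowed. The choice $g(z)=z$ shows that $\widehat\mu$ is a probability measure. Hence so is
\[
\Ph:=\sum_{z<\omax}\widehat\mu(z)\,\Pv(\,\cdot\mid\om_0(0)=z).
\]
It is absolutely continuous with respect to $\Pv$ and is carried by $\{\om_0(0)<\omax\}$. We denote its expectation by $\Eh$. Norms, centering and covariances always refer to $\Pv$.

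\begin{lm}\label{lm:two}
For $n\in\Zb$ and $t\ge0$, \ $\Cov(\om_n(t),\om_0(0))=\si^2\,\Ph(Q(t)=n)$.
\end{lm}

\begin{proof}
Let $g(z)=\Ev(\om_n(t)\mid\om_0(0)=z)$. Then $g\in L^2(\mu)$, and the covariance in question equals $\Cov(g(\om_0),\om_0)$. The initial law is a product, so $\un\ze$ given $\om_0(0)=z$ has the same law as $\un\om$ given $\om_0(0)=z+1$. By \eqref{eq:Q},
\[
g(z+1)-g(z)=\Pv(Q(t)=n\mid\om_0(0)=z)\ge0\qquad(z<\omax).
\]
Now apply \eqref{eq:hoef}.
\end{proof}

For given $t\ge0$ and $x\in\Zb$, consider the centered growth and its translates,
\[
X_i:=\wt h_{x+i}(t)-\wt h_i(0)\qquad(i\in\Zb).
\]
By translation invariance this sequence is stationary in $i$.

\begin{lm}\label{lm:diff}
For $k\ge0$, \ $\|X_0-X_k\|^2=2\si^2\,\Eh\min\{k,\,|Q(t)-x|\}$.
\end{lm}

\begin{proof}
By \eqref{eq:grad},
\[
X_0-X_k=\sum_{j=1}^k\wt\om_{x+j}(t)-\sum_{i=1}^k\wt\om_i(0).
\]
Each of the two sums has variance $k\si^2$. By Lemma \ref{lm:two}, their covariance is
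\[
\si^2\sum_{i,j=1}^k\Ph\bigl(Q(t)-x=j-i\bigr)=\si^2\,\Eh\bigl(k-\min\{k,\,|Q(t)-x|\}\bigr),
\]
because exactly $k-\min\{k,|m|\}$ of the pairs $(i,j)$ satisfy $j-i=m$.
\end{proof}

\section{The averaged growth}\label{sc:av}

In this section we bound the average $\overline X_K:=(X_1+\dots+X_K)/K$. No coupling is involved.

\begin{lm}\label{lm:av}
For $K\ge1$,
\[
\|\overline X_K\|\le\frac{\sqrt{t\,\Ev(r)}+t\sqrt{3\,\Vv(r)}+|x|\,\si}{\sqrt K}.
\]
\end{lm}

\begin{proof}
The number $N(t)$ of bricks laid on the columns $1,\dots,K$ by time $t$ is a counting process with intensity $R(s)=\sum_{i=1}^Kr(\om_i(s),\om_{i+1}(s))$. With $H_j=\sum_{i=1}^K\wt h_{j+i}(t)$ we have
\begin{equation}
K\overline X_K=\Bigl(N(t)-\int_0^tR(s)\di s\Bigr)+\int_0^t\wt R(s)\di s+(H_x-H_0).\label{eq:three}
\end{equation}
The first term is a martingale with quadratic variation $N(t)$, so its second moment is $\Ev N(t)=Kt\,\Ev(r)$. Non-adjacent summands of $R(s)$ are independent, so $\|\wt R(s)\|^2\le3K\,\Vv(r)$, and the second term has norm at most $t\sqrt{3K\,\Vv(r)}$. Finally, each step $H_{j-1}-H_j=\sum_{i=1}^K\wt\om_{j+i}(t)$ has norm $\si\sqrt K$, so the third term has norm at most $|x|\,\si\sqrt K$.
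\end{proof}

\section{The growth in an arbitrary direction}\label{sc:proof}

We first show that the fluctuations at speed $C$ are $o(\sqrt t)$. At any other speed they can then be read off the initial wall.

\begin{proof}[Proof of Theorem \ref{tm:main}]
Fix $M>0$. For $t\ge1$ take $x=[Ct]$ and $K=\lceil Mt\rceil$, and write
\[
X_0=\frac1K\sum_{k=1}^K(X_0-X_k)+\overline X_K.
\]
The triangle inequality and Lemmas \ref{lm:diff} and \ref{lm:av} give
\[
\frac{\|X_0\|}{\sqrt t}\le\Bigl(2\si^2\,\Eh\min\Bigl\{M+1,\,\frac{|Q(t)-[Ct]|}t\Bigr\}\Bigr)^{1/2}+\frac{c}{\sqrt M},
\]
where $c=\sqrt{\Ev(r)}+\sqrt{3\,\Vv(r)}+|C|\,\si$. By Condition \ref{con:lln} and absolute continuity, the minimum tends to zero in $\Ph$-probability. It is bounded, so its expectation tends to zero. Letting $t\to\infty$ and then $M\to\infty$, we obtain
\begin{equation}
\|X_0\|=o(\sqrt t).\label{eq:char}
\end{equation}

Now let $V\in\Rb$ and $y=[Vt]-[Ct]$. Then
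\begin{equation}
\wt J^{(V)}(t)=X_y+\wt h_y(0).\label{eq:split}
\end{equation}
Here $\|X_y\|=\|X_0\|=o(\sqrt t)$. Up to sign, $\wt h_y(0)$ is a sum of $|y|$ centered i.i.d.\ variables of variance $\si^2$, so it has norm $\si\sqrt{|y|}$. Since $|y|/t\to|V-C|$, it follows that $\|\wt J^{(V)}(t)\|/\sqrt t\to\si\sqrt{|V-C|}$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:clt}]
Divide \eqref{eq:split} by $\sqrt t$. The first term tends to zero in $L^2$. The second is zero if $V=C$, and otherwise the central limit theorem for i.i.d.\ sums applies to it.
\end{proof}

\section{Complements}\label{sc:more}

\subsection{The variance at finite times}

The same two lemmas yield the formula of Bal\'azs and Sepp\"al\"ainen \cite[Corollary 2.4]{BS1}. Condition \ref{con:lln} is not assumed here.

\begin{pr}
For $t\ge0$ and $x\in\Zb$,
\begin{equation}
\Vv\bigl(h_x(t)-h_0(0)\bigr)=\si^2\,\Eh|Q(t)-x|.\label{eq:exact}
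\end{equation}
\end{pr}

\begin{proof}
Expanding the squares, and using stationarity of $(X_i)$ and Lemma \ref{lm:diff},
\begin{align*}
\|X_0\|^2-\|\overline X_K\|^2&=\frac1{2K^2}\sum_{i,j=1}^K\|X_i-X_j\|^2\\
&=\si^2\,\Eh\Bigl(\frac1{K^2}\sum_{i,j=1}^K\min\{|i-j|,\,|Q(t)-x|\}\Bigr).
\end{align*}
Let $K\to\infty$. Then $\|\overline X_K\|\to0$ by Lemma \ref{lm:av}. The last average tends to $|Q(t)-x|$ and never exceeds it, so by Fatou's lemma its expectation tends to $\Eh|Q(t)-x|$.
\end{proof}

It follows that Condition \ref{con:lln} is also necessary for Theorem \ref{tm:main}. Indeed, \eqref{eq:main} at $V=C$ gives $\Eh|Q(t)/t-C|\to0$, and $\Pv$ is equivalent to $\Ph$ on $\{\om_0(0)<\omax\}$.

\subsection{Rates without a second moment}

Since \eqref{eq:r2} is used in \cite{B} but is not displayed among the hypotheses there, we show that the original hypothesis \eqref{eq:q2} can take its place. We keep only $\Ev(r)<\infty$, without which $J^{(0)}(t)$ has infinite mean.

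\begin{pr}\label{pr:l1}
Theorems \ref{tm:main} and \ref{tm:clt} remain true if \eqref{eq:r2} is replaced by $\Ev(r)<\infty$ and \eqref{eq:q2}.
\end{pr}

\begin{proof}
It suffices to prove \eqref{eq:char}. Assumption \eqref{eq:r2} entered only through the middle term of \eqref{eq:three}. For fixed $t$, the $L^1$ norm of that term is at most $t\,\Ev|\wt R(0)|$. This is $o(K)$ by the $L^1$ law of large numbers, applied separately to the even and the odd summands. Hence $\overline X_K\to0$ in $L^1$ as $K\to\infty$. By Fatou's lemma and Lemma \ref{lm:diff},
\[
\|X_0\|^2\le\sup_K\|X_0-\overline X_K\|^2\le2\si^2\,\Eh|Q(t)-[Ct]|=2\si^2t\,\Ev(FY_t).
\]
Here $F=(\widehat\mu/\mu)(\om_0(0))$, and $Y_t=|Q(t)-[Ct]|/t$ is set to zero when $\om_0(0)=\omax$.

If $\omax=\infty$, then by \eqref{eq:mu} there is a $q<1$ with $\mu(z+1)\le q\,\mu(z)$ for all large $z$. For such $z$, \eqref{eq:muhat} gives
\[
\si^2\,\frac{\widehat\mu(z)}{\mu(z)}\le\sum_{n\ge0}\bigl(|z|+n+\Ev|\om_0|\bigr)\,q^n=O(|z|).
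\]
If $\omin=-\infty$, the same bound holds as $z\to-\infty$, now from $\mu(z-1)\le q\,\mu(z)$. Thus $F\in L^2$. The variables $Y_t$ tend to zero in probability by Condition \ref{con:lln}, and are bounded in $L^2$ for large $t$ by \eqref{eq:q2}. Therefore, for every $\de>0$,
\[
\Ev(FY_t)\le\de+\|Y_t\|\cdot\|F\,\mathbf 1\{Y_t>\de\}\|\longrightarrow\de\qquad(t\to\infty),
\]
which proves \eqref{eq:char}.
\end{proof}

\end{document}
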